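\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\DNN}{\mathsf{DNN}}
\newcommand{\PSD}{\mathsf{PSD}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\El}{\mathcal{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The volume of the completely positive cone}
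\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real symmetric $n\times n$ matrix is completely positive if it is a sum of matrices $xx^T$ with $x$ entrywise nonnegative.
These matrices form a convex cone, which in optimization is usually replaced by the larger cone of doubly nonnegative matrices.
The volumes of the two cones were compared in (Klep, \v{S}trekelj, and Zalar 2024) and (\v{S}trekelj and Zalar 2025).
We determine the solid angle of the completely positive cone up to a factor $e^{o(n^2)}$: its part in the Frobenius unit ball has volume radius asymptotic to $\sqrt{2\log n}\,n^{-1/4}$.
This corrects a constant lower bound in the literature, and shows that the doubly nonnegative relaxation is too large by an unbounded factor in radius.
We also answer the question of Klep, \v{S}trekelj, and Zalar on the max-norm ball, and we show that in their hyperplane section the completely positive, doubly nonnegative, and nonnegative cones have asymptotically equal volume radii.
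\end{abstract}

\maketitle

\section{Introduction}

A real symmetric $n\times n$ matrix is \textit{completely positive} if it can be written as $x_1x_1^T+\cdots+x_rx_r^T$ with $x_1,\ldots,x_r\in\R^n_{\geq 0}$.
Let $\CP_n$ denote the closed convex cone of these matrices.
Nonconvex quadratic programs with linear and binary constraints can be written as linear programs over $\CP_n$ \cite{Bur}, and testing membership in $\CP_n$ is NP-hard \cite{DG} (see \cite{SB} for further background).
The standard substitute is the \textit{doubly nonnegative cone} $\DNN_n=\PSD_n\cap\NN_n$, where $\PSD_n$ and $\NN_n$ are the cones of positive semidefinite and of entrywise nonnegative symmetric matrices.
One has $\CP_n=\DNN_n$ exactly when $n\leq 4$ \cite{MM}, and the difference for $n=5$ is described in \cite{BAD}.

How large is $\CP_n$ when $n$ is large?
Klep, \v{S}trekelj, and Zalar \cite{KSZ} studied this question for a hyperplane section, using methods of Blekherman \cite{Ble}.
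They left open both the precise constants and the behavior in the max-norm ball (Remark 1.5, \cite{KSZ}).
\v{S}trekelj and Zalar \cite{SZ} then considered the \textit{solid angle}
\[\omega(K):=\frac{\Vol(K\cap B_n)}{\Vol(B_n)}\]
of a cone $K$, where $B_n$ is the Frobenius unit ball in the space of symmetric matrices.
This space has dimension $d=n(n+1)/2$, and $\omega(K)^{1/d}$ is the \textit{volume radius} of $K\cap B_n$.
It equals $1/2$ for $\NN_n$ and tends to $1/\sqrt3$ for $\PSD_n$ \cite{DM}.
Theorem 3.1 of \cite{SZ} asserts that for $\CP_n$ it lies between $1/(8\sqrt2)$ and $1/2$.

In Section \ref{sec:frobenius}, we show that this volume radius in fact tends to zero, and we find its asymptotic value.
The step of \cite{SZ} that fails is identified in Remark \ref{rem:SZ}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the solid angle of the completely positive cone satisfies
\[\omega(\CP_n)^{1/d}=(1+o(1))\,\frac{\sqrt{2\log n}}{n^{1/4}}.\]
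\end{theorem}

\noindent Equivalently, a matrix from the Gaussian orthogonal ensemble is completely positive with probability
\[\exp\left(-\frac{n^2}{8}\log n+\frac{n^2}{4}\log\log n+\frac{\log 2}{4}\,n^2+o(n^2)\right).\]
The upper bound comes from a mean width estimate.
For the lower bound, we build an explicit completely positive approximation to a Gaussian matrix, and we turn it into a volume estimate by an entropy argument.
In contrast, the volume radius of $\DNN_n\cap B_n$ exceeds $1/6$ for large $n$ (Proposition \ref{prop:dnn}).

In Section \ref{sec:max}, we treat the max-norm ball.
Klep, \v{S}trekelj, and Zalar asked whether the relative volume radius of $\CP_n$ in this ball stays bounded away from zero.
Theorem \ref{thm:max} shows that it has order $n^{-1/2}$, and that the fraction of doubly nonnegative matrices in the ball that are completely positive is $e^{-\Theta(n^2)}$.

In Section \ref{sec:hyperplane}, we return to the hyperplane section of \cite{KSZ}.
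Theorem \ref{thm:hyperplane} shows that the corresponding fraction there is $e^{-\Theta(n^2/\log n)}$, and that the volume radii of the sections of $\CP_n$, $\DNN_n$, and $\NN_n$ have ratios tending to $1$.
This settles the question about precise constants for these three cones.

Section \ref{sec:future} lists the questions that remain.

\section{The completely positive cone in the Frobenius ball}\label{sec:frobenius}

Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, with $\langle A,B\rangle=\tr(AB)$ and Frobenius norm $\|A\|$.
We write $J$ for the all-ones matrix, and we set
\[d=\frac{n(n+1)}{2},\qquad N=\frac{n(n-1)}{2},\qquad L=\log n.\]
Volume in $\Sym_n$ is Lebesgue measure in the entries on and above the diagonal.
By Stirling's formula,
\begin{equation}\label{eq:ball}
\Vol(B_n)^{1/d}=(1+o(1))\frac{\sqrt{2\pi e}}{n}.
\end{equation}
Let $W\in\Sym_n$ have independent centered Gaussian entries, of variance $1$ above the diagonal and $2$ on it.
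Then $W/\sqrt2$ is a standard Gaussian vector in $\Sym_n$, so $\omega(K)=\Prob(W\in K)$ and $\E\|W\|=(1+o(1))n$.
Throughout, $n$ is assumed to be large.

\subsection{Upper bound}
We will use two classical inequalities.

\begin{lemma}[Urysohn's inequality; Chapter 1, \cite{Pis}]\label{lem:urysohn}
For a compact convex set $K\subseteq\Sym_n$,
\[\left(\frac{\Vol(K)}{\Vol(B_n)}\right)^{1/d}\leq\frac{\E\max_{A\in K}\langle W,A\rangle}{\E\|W\|}.\]
\end{lemma}

\begin{lemma}[Sudakov--Fernique inequality; Theorem 7.2.11, \cite{Ver}]\label{lem:SF}
If two centered Gaussian processes satisfy $\E(X_x-X_y)^2\leq\E(Y_x-Y_y)^2$ for all $x,y$, then $\E\sup_xX_x\leq\E\sup_xY_x$.
\end{lemma}

All three of our upper bounds come from the following truncations of the cone.

\begin{definition}
For $\alpha>0$, let $K_\alpha:=\{A\in\CP_n:\langle A,I+\alpha J\rangle\leq1\}$.
\end{definition}

\begin{proposition}\label{prop:width}
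Uniformly in $\alpha>0$ and $\tau\geq0$,
\[\left(\frac{\Vol(K_\alpha)}{\Vol(B_n)}\right)^{1/d}\leq\frac{1+o(1)}{n}\left(\frac{\tau}{\sqrt\alpha}+\sqrt{2n}\,e^{-\tau^2/4}\right).\]
\end{proposition}

\begin{proof}
The set $K_\alpha$ is the convex hull of the matrices $xx^T$ with $x$ in
\[T:=\{x\in\R^n_{\geq0}:\|x\|_2^2+\alpha\|x\|_1^2\leq1\}.\]
As in the usual bound for the largest eigenvalue of $W$ \cite{DS}, we compare $X_x=x^TWx$ with $Y_x=2\|x\|_2\langle g,x\rangle$, where $g$ is a standard Gaussian vector in $\R^n$.
Let $a=\|x\|_2^2$ and $b=\|y\|_2^2$, and let $c$ be the cosine of the angle between $x$ and $y$.
Then
\begin{align*}
\E(Y_x-Y_y)^2-\E(X_x-X_y)^2&=4(a^2+b^2-2abc)-2(a^2+b^2-2abc^2)\\
&=2(a-b)^2+4ab(1-c)^2\geq0,
\end{align*}
so Lemma \ref{lem:SF} applies.

Let $(g-\tau)_+$ be the vector with coordinates $\max(g_i-\tau,0)$.
For $x\in T$ we have
\[\langle g,x\rangle\leq\tau\|x\|_1+\|(g-\tau)_+\|_2\|x\|_2,\qquad 2\|x\|_1\|x\|_2\leq\alpha^{-1/2},\qquad \|x\|_2\leq1.\]
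Hence $Y_x\leq\tau\alpha^{-1/2}+2\|(g-\tau)_+\|_2$.
If $\varphi$ is the standard normal density, then
\[\E(g_1-\tau)_+^2=\int_0^\infty y^2\varphi(y+\tau)\,dy\leq\tfrac12e^{-\tau^2/2}.\]
Thus $\E\max_{A\in K_\alpha}\langle W,A\rangle\leq\tau\alpha^{-1/2}+\sqrt{2n}\,e^{-\tau^2/4}$, and Lemma \ref{lem:urysohn} finishes the proof.
\end{proof}

\subsection{Lower bound}
We first show that a cone has large solid angle if it comes close to a Gaussian cloud.
Approximation by explicit weighted averages was recently used to estimate the volume of the cut polytope \cite{Cut}.
Here the approximation error is much larger than the ball that we know to lie in the cone, so we apply the approximation on many scales at once, in the manner of successive refinement in information theory \cite{EC}.

For a random vector $Z$ in $\R^d$, let $h(Z)$ be its differential entropy and let $|Z|:=(\E\|Z\|^2/d)^{1/2}$.
We use the standard facts that conditioning does not increase entropy, and that $h(Z)\leq d\log(\sqrt{2\pi e}\,|Z|)$ with equality for a standard Gaussian vector (Chapter 8, \cite{CT}).
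The uniform distribution on the ball of radius $\sqrt d$ has entropy $d\log(c_d\sqrt{2\pi e})$, where $c_d\to1$.

\begin{lemma}\label{lem:entropy}
Let $\mathcal C\subseteq\R^d$ be a closed convex cone and let $G$ be a standard Gaussian vector.
Let $u\in\mathcal C$, $\sigma>0$, $0<r\leq1$, and $0<\theta\leq1/4$.
Suppose that
\begin{enumerate}[(i)]
\item $\mathcal C$ contains the ball of radius $r\sigma\sqrt d$ centered at $u$, and
\item some measurable map $F:\R^d\to\mathcal C$ satisfies $|F(G)-u-\sigma G|\leq\theta^2\sigma$.
\end{enumerate}
Then
\[\Prob(G\in\mathcal C)^{1/d}\geq c_d\,e^{-3\theta(3+\log(1/r))}\,\frac{\sigma\sqrt d}{\|u\|+\sigma\sqrt d}.\]
\end{lemma}

\begin{proof}
Let $m=1+\lceil\log(1/r)\rceil$, so that $\theta^{m-1}\leq r$.
Let $G_0,\ldots,G_{m-1}$ be copies of $G$ and let $Z_m$ be uniform on the ball of radius $\sqrt d$, all independent.
For $j=m-1,\ldots,0$, define
\[Z_j:=\frac{F(G_j)-u}{\sigma}+\theta Z_{j+1}.\]
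We have $|Z_m|\leq1$ and $|Z_j|\leq1+\theta^2+\theta|Z_{j+1}|$.
By induction $|Z_j|\leq1+2\theta$ for all $j$, and therefore
\[|Z_j-G_j|\leq\theta^2+\theta(1+2\theta)=\theta(1+3\theta).\]
Each $Z_j$ has a bounded density and a finite second moment, so its entropy is finite.
Computing the mutual information of $G_j$ and $Z_j$ in two ways gives
\begin{align*}
h(Z_j)-h(Z_{j+1})-d\log\theta&=h(Z_j)-h(Z_j\mid G_j)\\
&=h(G_j)-h(G_j\mid Z_j)\\
&\geq h(G_j)-h(G_j-Z_j)\geq-d\log\bigl(\theta(1+3\theta)\bigr).
\end{align*}
Thus $h(Z_j)\geq h(Z_{j+1})-3\theta d$, and so $h(Z_0)\geq d\log(c_d\sqrt{2\pi e})-3\theta md$.

Now let $Y:=(1+3\theta)u+\sigma Z_0$.
Expanding the recursion,
\[Y=\sum_{j<m}\theta^jF(G_j)+\theta\bigl(u+\theta^{m-1}\sigma Z_m\bigr)+\Bigl(1+2\theta-\sum_{j<m}\theta^j\Bigr)u.\]
The middle term lies in $\mathcal C$ by $(i)$, and the last coefficient is nonnegative because $\theta\leq1/4$.
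Hence $Y\in\mathcal C$.
Moreover,
\[h(Y)=h(Z_0)+d\log\sigma,\qquad |Y|\leq(1+3\theta)\left(\frac{\|u\|}{\sqrt d}+\sigma\right).\]

Finally, compare $Y$ with the Gaussian vector $|Y|\,G$ conditioned to lie in $\mathcal C$.
Since $\mathcal C$ is a cone, the conditioning event has probability $\Prob(G\in\mathcal C)$.
Nonnegativity of relative entropy then reads
\[\log\Prob(G\in\mathcal C)\geq h(Y)-d\log\bigl(\sqrt{2\pi e}\,|Y|\bigr).\]
Substituting our bounds and using $m+1\leq3+\log(1/r)$ gives the claim.
\end{proof}

We now construct the map $F$ for $\CP_n$.
Set
\[M=L^5,\qquad k=\left\lfloor\frac{\sqrt n}{M}\right\rfloor,\qquad q=\frac{M^2}{\sqrt n},\qquad\beta=\frac{n^{3/4}}{\sqrt k}.\]
For a standard normal variable $g$, define $\tau$ by $\Prob(g>\tau)=q$, and let $\psi:=q^{-1}\one_{(\tau,\infty)}$.
Then $\E\psi(g)=1$ and $\E\psi(g)^2=1/q$.
Since $\log(1/q)=(\frac12+o(1))L$, the Gaussian tail estimate gives
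\[\mu:=\E[g\psi(g)]=\frac{\varphi(\tau)}{q}=(1+o(1))\tau=(1+o(1))\sqrt L.\]

\begin{definition}\label{def:F}
For a $k$-element set $S\subseteq\{1,\ldots,n\}$, define $x^S\in\R^n_{\geq0}$ by
\[x^S_i:=\begin{cases}\beta&\text{if }i\in S,\\ \psi(h_i^S)&\text{if }i\notin S,\end{cases}\qquad\text{where}\quad h_i^S:=\frac1{\sqrt k}\sum_{j\in S}W_{ij}.\]
Let $F(W)\in\CP_n$ be the average of $x^S(x^S)^T$ over all such sets $S$.
\end{definition}

Fixing some indices and then selecting those that correlate best with them is a familiar step in the search for large submatrices of a Gaussian matrix \cite{GL}.
The weights are chosen so that $S$ carries almost all of $\|x^S\|_2$, while its complement carries almost all of $\|x^S\|_1$.
This is what allows the construction to match the constant in Proposition \ref{prop:width}.

\begin{proposition}\label{prop:approx}
There are numbers $a=1+o(1)$, $b=(1+o(1))\sqrt n$, and $s=(2+o(1))\sqrt L\,n^{-1/4}$ such that the matrix $u=aJ+(b-a)I$ satisfies
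\[\E\|F(W)-u-sW\|^2=O\!\left(\frac{s^2n^2}{M}\right).\]
\end{proposition}

\begin{proof}
Let $S$ be a uniformly random $k$-element set, independent of $W$, and write $\E_S$ for the average over $S$.
For $i\neq j$, put
\[\pi_2=\Prob(i,j\in S),\qquad\pi_1=\Prob(i\in S,\ j\notin S),\qquad\pi_0=\Prob(i,j\notin S).\]
Then $\pi_2\leq(k/n)^2$, $\pi_1=(1+o(1))k/n$, and $\pi_0=1+o(1)$.
Define
\[a:=\beta^2\pi_2+2\beta\pi_1+\pi_0,\qquad b:=\sqrt n+\frac{1-k/n}{q},\qquad s:=\frac{2\beta\pi_1\mu}{\sqrt k}.\]
These have the stated asymptotics, since $(\beta k/n)^2=k/\sqrt n\leq1/M$.

We record two estimates.
First, for standard normal variables $g,g'$ with correlation $\rho\in[0,1]$, let $R(\rho):=\E[\psi(g)\psi(g')]$.
Expanding $\psi$ in orthonormal Hermite polynomials gives $R(\rho)=\sum_{\ell\geq0}\gamma_\ell^2\rho^\ell$, with $\gamma_0=1$, $\gamma_1=\mu$, and $\sum_\ell\gamma_\ell^2=1/q$.
Hence
\begin{equation}\label{eq:mehler}
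0\leq R(\rho)-1-\mu^2\rho\leq\rho^2/q.
\end{equation}
Second, let $H$ be the size of the intersection of two independent uniform subsets, of the same size at most $k$, of a set with at least $n-2$ elements.
The $\ell$-th factorial moment of $H$ is at most $(k^2/(n-2))^\ell\leq(2/M^2)^\ell$, so
\begin{equation}\label{eq:overlap}
\E H^\ell=O(M^{-2})\qquad\text{for }1\leq\ell\leq4.
\end{equation}
Note that $1/(kq)=O(1/M)$.
Thus (\ref{eq:mehler}) shows that $\Delta:=R(H/k)-1$ satisfies $0\leq\Delta=O(LH^2/k)$, and (\ref{eq:overlap}) gives
\begin{equation}\label{eq:delta}
\E\Delta=O\!\left(\frac{L}{M\sqrt n}\right)=O\!\left(\frac{s^2}{M}\right),\qquad\E\Delta^2=O\!\left(\frac{L^2}{n}\right)=O\!\left(\frac{s^2}{M}\right).
\end{equation}
Below, second moments are computed with an independent copy $S'$ of $S$.
For fixed $S,S'$ and $i\notin S\cup S'$, the variables $h_i^S$ and $h_i^{S'}$ are standard normal with correlation $|S\cap S'|/k$.

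For $i\neq j$, we have $F_{ij}=\beta^2\pi_2+\beta(U_{ij}+U_{ji})+V_{ij}$, where
\[U_{ij}:=\E_S\bigl[\one_{\{i\in S,\,j\notin S\}}\psi(h_j^S)\bigr],\qquad V_{ij}:=\E_S\bigl[\one_{\{i,j\notin S\}}\psi(h_i^S)\psi(h_j^S)\bigr].\]
Here $\E U_{ij}=\pi_1$ and $\E[U_{ij}W_{ij}]=\pi_1\mu/\sqrt k$.
If both $S$ and $S'$ contain $i$ and avoid $j$, then $|S\cap S'|=1+H$ with $H$ as above, so $\E U_{ij}^2=\pi_1^2\,\E R((1+H)/k)$.
By orthogonality, (\ref{eq:mehler}), and (\ref{eq:overlap}),
\begin{align*}
\beta^2\,\E\left(U_{ij}-\pi_1-\frac{\pi_1\mu}{\sqrt k}W_{ij}\right)^2&=\beta^2\pi_1^2\,\E\left[R\!\left(\frac{1+H}{k}\right)-1-\frac{\mu^2}{k}\right]\\
&\leq\beta^2\pi_1^2\left(\frac{\mu^2\,\E H}{k}+\frac{\E(1+H)^2}{k^2q}\right)=O\!\left(\frac{s^2}{M}\right).
\end{align*}
If $S$ and $S'$ both avoid $i$ and $j$, then the pairs $(h_i^S,h_i^{S'})$ and $(h_j^S,h_j^{S'})$ use disjoint sets of entries of $W$, so they are independent.
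Hence $\E V_{ij}=\pi_0$ and, by (\ref{eq:delta}),
\[\Var(V_{ij})=\pi_0^2\,\E\bigl[R(H/k)^2-1\bigr]=\pi_0^2\,\E[2\Delta+\Delta^2]=O\!\left(\frac{s^2}{M}\right).\]
Together, these bounds give $\E(F_{ij}-a-sW_{ij})^2=O(s^2/M)$.

On the diagonal, $\beta^2k/n=\sqrt n$ and $\psi^2=\psi/q$ give
\[F_{ii}=\sqrt n+q^{-1}\E_S\bigl[\one_{\{i\notin S\}}\psi(h_i^S)\bigr].\]
So $\E F_{ii}=b$ and $\Var(F_{ii})\leq q^{-2}\,\E\Delta=O(ns^2/M)$.
Since $\E(sW_{ii})^2=2s^2$, we get $\E(F_{ii}-b-sW_{ii})^2=O(ns^2/M)$.
Summing over all entries completes the proof.
\end{proof}

We can now combine the two bounds.

\begin{restated}
As $n\to\infty$, the solid angle of the completely positive cone satisfies
\[\omega(\CP_n)^{1/d}=(1+o(1))\,\frac{\sqrt{2\log n}}{n^{1/4}}.\]
\end{restated}

\begin{proof}
For the upper bound, take $\alpha=n^{-1/2}$.
Then $\|I+\alpha J\|^2=2n+2\sqrt n$, so the Cauchy--Schwarz inequality gives $\CP_n\cap B_n\subseteq\sqrt{2n+2\sqrt n}\,K_\alpha$.
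Proposition \ref{prop:width} with $\tau=\sqrt L$ yields
\begin{equation}\label{eq:upper}
\left(\frac{\Vol\bigl(\sqrt{2n+2\sqrt n}\,K_\alpha\bigr)}{\Vol(B_n)}\right)^{1/d}\leq(1+o(1))\sqrt{2n}\cdot\frac{n^{1/4}(\sqrt L+\sqrt2)}{n}=(1+o(1))\frac{\sqrt{2L}}{n^{1/4}}.
\end{equation}

For the lower bound, we apply Lemma \ref{lem:entropy} to $\CP_n$ with $G=W/\sqrt2$ and $\sigma=\sqrt2\,s$, where $u$ and $s$ are as in Proposition \ref{prop:approx}.
Note that
\[\sigma\sqrt d=(2+o(1))\sqrt L\,n^{3/4},\qquad\|u\|=(\sqrt2+o(1))\,n.\]
By Proposition \ref{prop:approx}, condition $(ii)$ holds with $\theta=CM^{-1/4}=CL^{-5/4}$ for an absolute constant $C$.

To check condition $(i)$, let $\|X\|\leq1/n$ and write
\[u+X=(a-1/n)J+\bigl[(b-a)I+J/n+X\bigr].\]
The matrix in brackets has off-diagonal entries in $[0,2/n]$ and diagonal entries at least $b-a\geq2$.
It is therefore a nonnegative combination of the matrices $(e_i+e_j)(e_i+e_j)^T$ and $e_ie_i^T$.
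Hence $u+X\in\CP_n$, and since $\sigma\sqrt d\leq n$, condition $(i)$ holds with $r=n^{-2}$.

Now $\theta\log(1/r)=O(L^{-1/4})\to0$, so Lemma \ref{lem:entropy} gives
\[\omega(\CP_n)^{1/d}\geq(1-o(1))\frac{\sigma\sqrt d}{\|u\|}=(1-o(1))\frac{\sqrt{2L}}{n^{1/4}}.\qedhere\]
\end{proof}

Since the two bounds agree, we can also locate a typical completely positive matrix.

\begin{corollary}
Let $A$ be uniformly distributed in $\CP_n\cap B_n$, and let $P$ be the matrix $I+n^{-1/2}J$ rescaled to have norm one.
For each fixed $\varepsilon>0$, we have $\|A-P\|\leq\varepsilon$ with probability $1-e^{-\Omega(n^2)}$.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1$.
If $\|A-P\|>\varepsilon$, then $\langle A,P\rangle\leq1-\varepsilon^2/2$, so $A\in(1-\varepsilon^2/2)\sqrt{2n+2\sqrt n}\,K_\alpha$ with $\alpha=n^{-1/2}$.
By (\ref{eq:upper}) and Theorem \ref{thm:main}, this has probability at most $(1-\varepsilon^2/2+o(1))^d$.
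\end{proof}

For the comparison with $\DNN_n$, we recall the following fact.

\begin{lemma}[\cite{BY}]\label{lem:BY}
Let a symmetric $n\times n$ matrix have zero diagonal and independent entries above the diagonal, drawn from a fixed law with mean $0$, variance $v$, and finite fourth moment.
Then its operator norm divided by $\sqrt n$ tends to $2\sqrt v$ in probability.
\end{lemma}

\begin{proposition}\label{prop:dnn}
For large $n$, we have $1/6<\omega(\DNN_n)^{1/d}\leq1/2$.
Hence the volume radii of $\DNN_n\cap B_n$ and $\CP_n\cap B_n$ have ratio $\Theta(n^{1/4}/\sqrt{\log n})$.
\end{proposition}

\begin{proof}
The upper bound holds because $\DNN_n\subseteq\NN_n$.
Consider the box of matrices with off-diagonal entries in $[0,1]$ and diagonal entries in $[\sqrt n+1,\sqrt n+2]$.
It has volume $1$ and lies in $(\sqrt2+o(1))nB_n$.
By Lemma \ref{lem:BY} with $v=1/12$, at least half of its matrices $A$ have $A-J/2$ positive semidefinite, and so lie in $\DNN_n$.
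By (\ref{eq:ball}), $\omega(\DNN_n)^{1/d}\geq(1-o(1))/(2\sqrt{\pi e})$, and $2\sqrt{\pi e}<6$.
\end{proof}

\begin{remark}\label{rem:SZ}
Theorem \ref{thm:main} is incompatible with the lower bound $1/(8\sqrt2)$ in Theorem 3.1 of \cite{SZ}.
Claim 2 in that proof checks an inclusion for $\NN_n\cap B_n$ only at the normalized symmetric matrix units, which it takes to be the extreme points of this set.
However, every nonnegative matrix of norm one is an extreme point.
The argument therefore applies only to the simplex spanned by the origin and the matrix units, whose volume radius has order $1/n$.
\end{remark}

\section{The completely positive cone in the max-norm ball}\label{sec:max}

Let $Q_n$ be the cube of symmetric matrices with all entries in $[-1,1]$.
For a cone $K$, put
\[\nu(K):=\left(\frac{\Vol(K\cap Q_n)}{\Vol(Q_n)}\right)^{1/d}.\]
Clearly $\nu(\NN_n)=1/2$, and Remark 1.5(1) of \cite{KSZ} asks whether $\nu(\CP_n)$ is also bounded away from zero.
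We will reduce this to the \textit{elliptope} $\El_n$, the set of positive semidefinite matrices with unit diagonal, whose $N$-dimensional volume is known.

\begin{lemma}[\cite{JN}; Proposition 1, \cite{Han}; Theorem 5.1.3, \cite{Mui}]\label{lem:elliptope}
The elliptope satisfies $\Vol_N(\El_n)^{1/N}=(1+o(1))\,e^{1/4}\sqrt{2\pi/n}$.
A uniformly random element of $\El_n$ is distributed as the Gram matrix of $n$ independent uniform unit vectors in $\R^{n+1}$.
\end{lemma}

The inclusion $\CP_n\subseteq\PSD_n$ and Lemma \ref{lem:elliptope} already suffice for a negative answer.
The next theorem gives the exact order, and it separates $\CP_n$ from $\DNN_n$.

\begin{theorem}\label{thm:max}
Both $\nu(\PSD_n)$ and $\nu(\DNN_n)$ equal $(1+o(1))\,e^{1/4}\sqrt{\pi/(2n)}$, and
\[\frac1\pi-o(1)\leq\frac{\nu(\CP_n)}{\nu(\DNN_n)}\leq e^{-1/225}+o(1).\]
In particular, $\nu(\CP_n)=\Theta(n^{-1/2})$.
\end{theorem}

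\begin{proof}
A positive semidefinite matrix lies in $Q_n$ exactly when its diagonal entries are at most $1$.
Each of the three cones $K$ is preserved by the maps $A\mapsto DAD$ with $D$ positive and diagonal.
So the substitution $a_{ij}=c_{ij}\sqrt{a_{ii}a_{jj}}$ gives
\[\Vol(K\cap Q_n)=\left(\frac{2}{n+1}\right)^n\Vol_N(K\cap\El_n).\]
The formula for $\nu(\PSD_n)$ follows from Lemma \ref{lem:elliptope}, and it remains to estimate the fractions of $\El_n$ that lie in $\DNN_n$ and in $\CP_n$.

Let $C$ be uniform in $\El_n$, realized as the Gram matrix of unit vectors $z_1,\ldots,z_n\in\R^{n+1}$.
We use the standard bound
\begin{equation}\label{eq:subgaussian}
\E e^{\langle y,z_i\rangle}\leq e^{\|y\|_2^2/(2(n+1))}\qquad\text{for all }y\in\R^{n+1}.
\end{equation}
With $t=3\sqrt{L/n}$, it gives $\Prob(c_{ij}<-t)\leq n^{-9/2}$.
Hence, with probability $1-o(1)$, the matrix $(1-t)C+tJ$ lies in $\DNN_n\cap\El_n$.
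This affine map multiplies volume by $(1-t)^N$, so $\nu(\DNN_n)=(1+o(1))\nu(\PSD_n)$.

For the lower bound on $\nu(\CP_n)$, fix $C\in\El_n$.
Let $\xi$ be a centered Gaussian vector with covariance $C$, and put $x_i=1+\operatorname{sign}(\xi_i)\geq0$.
By the arcsine law, $\frac12\E[xx^T]$ has entries $\frac12+\frac1\pi\arcsin c_{ij}$, and it lies in $\CP_n\cap\El_n$.
This map is increasing in each entry with derivative at least $1/\pi$, so $\Vol_N(\CP_n\cap\El_n)\geq\pi^{-N}\Vol_N(\El_n)$.

For the upper bound, let $\rho=1/225$ and split according to the value of $\langle C,J\rangle=\|z\|_2^2$, where $z=z_1+\cdots+z_n$.
By (\ref{eq:subgaussian}), $\E e^{\langle y,z\rangle}\leq e^{\|y\|_2^2/2}$.
Averaging over a Gaussian vector $y$ with covariance $(1-1/n)I$ gives $\E e^{(1-1/n)\|z\|_2^2/2}\leq n^{(n+1)/2}$, and so
\[\Prob\bigl(\langle C,J\rangle>\rho n^2\bigr)\leq n^{(n+1)/2}e^{-\rho N}.\]
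Next, let $\El'$ be the set of $C\in\CP_n\cap\El_n$ with $\langle C,J\rangle\leq\rho n^2$, and let $\alpha=1/(\rho n)$.
Adding diagonal matrices with entries in $[0,1/n]$ to $\El'$ produces a set of volume $n^{-n}\Vol_N(\El')$ inside $(2n+1+\alpha)K_\alpha$.
Proposition \ref{prop:width} with $\tau=3$, together with (\ref{eq:ball}) and Lemma \ref{lem:elliptope}, gives
\[\left(\frac{\Vol_N(\El')}{\Vol_N(\El_n)}\right)^{1/N}\leq(1+o(1))\,2e^{1/4}\left(3\sqrt\rho+\sqrt2\,e^{-9/4}\right)<0.9.\]
Since $0.9<e^{-\rho}$, adding the two parts proves the upper bound.
\end{proof}

\section{The completely positive cone in a hyperplane section}\label{sec:hyperplane}

The section studied in \cite{KSZ} is cut out by the hyperplane
\[\mathcal H_n:=\Bigl\{A\in\Sym_n:3\tr A+\sum_{i\neq j}a_{ij}=n(n+2)\Bigr\}.\]
For a cone $K\subseteq\NN_n$, let $p(K)$ be the fraction of the $(d-1)$-dimensional volume of the simplex $\NN_n\cap\mathcal H_n$ that lies in $K$.
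It is shown in \cite{KSZ} that $p(\CP_n)^{1/(d-1)}$ is bounded below by a positive constant.
We find the limit, as well as the order of the correction.

\begin{theorem}\label{thm:hyperplane}
We have $p(\CP_n)=e^{-\Theta(n^2/\log n)}$ and $p(\DNN_n)\geq e^{-O(n^{3/2})}$.
Hence the sections of $\CP_n$, $\DNN_n$, and $\NN_n$ by $\mathcal H_n$ have asymptotically equal volume radii, while $p(\CP_n)/p(\DNN_n)=e^{-\Theta(n^2/\log n)}$.
\end{theorem}

Let $A$ be a random symmetric matrix with independent exponential entries, of rate $1$ above the diagonal and rate $3/2$ on it.
Its density on $\NN_n$ is constant on each hyperplane parallel to $\mathcal H_n$, so $p(K)=\Prob(A\in K)$.
We regard the off-diagonal entries as weights $a_e$ on the edges $e$ of the complete graph.
The lower bound rests on an approximate fractional decomposition of these weights into cliques.

\begin{lemma}\label{lem:cliques}
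There is a completely positive matrix $\widehat A$, depending only on the weights $a_e$, that agrees with $A$ off the diagonal and has $\E\tr\widehat A=O(n^2/\log n)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\log_2n\rfloor$ and $\kappa=\binom{n-2}{k-2}^{-1}$.
For a $k$-element set $S$ and an edge $e$, define
\[w(S):=\prod_{f\subseteq S}a_f,\qquad r_e:=\kappa\sum_{S\supseteq e}\frac{w(S)}{a_e},\]
where $f$ runs over edges.
Then $r_e$ is independent of $a_e$ and has mean $1$.

Let $S,S'$ be independent uniform $k$-element sets containing $e$, and let $j=|S\cap S'|-2$.
They share $j(j+3)/2$ edges other than $e$, and $\E a_f^2=2$.
Since $j\leq k-2$,
\[\E r_e^2=\E\,2^{j(j+3)/2}\leq\E\,(\sqrt{2n})^j.\]
As $\Prob(j\geq i)\leq(k^2/n)^i$, we get $v:=\Var(r_e)\leq\sum_{i\geq1}(\sqrt2\,k^2/\sqrt n)^i=O(k^2/\sqrt n)$.

Now put
\[w'(S):=\frac{w(S)}{\max\{1,\max_{e\subseteq S}r_e\}},\qquad T:=\kappa\sum_Sw'(S)\one_S\one_S^T.\]
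For each edge $e$, the entry $T_e$ is at most $\kappa\sum_{S\supseteq e}w(S)/r_e=a_e$.
Thus
\[\widehat A:=T+\sum_e(a_e-T_e)\one_e\one_e^T\]
is completely positive and has the required off-diagonal entries.
Its trace is
\[\tr\widehat A=\frac{2}{k-1}\sum_eT_e+2\sum_e(a_e-T_e),\]
and the first term has expectation at most $2N/(k-1)$.

For the second term, note that $w(S)-w'(S)\leq w(S)\sum_{e\subseteq S}(r_e-1)_+$.
Summing over $S$ gives
\[\sum_e(a_er_e-T_e)=\binom k2\kappa\sum_S\bigl(w(S)-w'(S)\bigr)\leq\binom k2\sum_ea_er_e(r_e-1)_+.\]
We have $\E[a_er_e]=\E a_e=1$ and $\E[r_e(r_e-1)_+]\leq v+\sqrt v$.
Hence $\E\sum_e(a_e-T_e)=O(Nk^3n^{-1/4})=o(n^2/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperplane}]
If $a_{ii}\geq\widehat A_{ii}$ for all $i$, then $A\in\CP_n$.
Given the off-diagonal entries, this happens with probability $\exp(-\frac32\tr\widehat A)$.
Jensen's inequality and Lemma \ref{lem:cliques} give $p(\CP_n)\geq e^{-O(n^2/L)}$.

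For the upper bound, let $\delta=10^{-3}$ and $t=\delta n^2/L$.
Chernoff's bound gives
\[\Prob(\tr A>t)\leq3^ne^{-t},\qquad\Prob\Bigl(\sum_ea_e>2N\Bigr)\leq(2/e)^N.\]
If neither event occurs and $A\in\CP_n$, then $A\in(2+o(1))\,tK_\alpha$ with $\alpha=\delta/(2L)$.
By Proposition \ref{prop:width} with $\tau=\sqrt{2L}$ and by (\ref{eq:ball}), the $d$-th root of the volume of this set is at most
\[(1+o(1))\,2t\cdot\frac{2L}{\sqrt\delta\,n}\cdot\frac{\sqrt{2\pi e}}{n}=(1+o(1))\,4\sqrt{2\pi e\delta}<0.6.\]
The density of $A$ is at most $(3/2)^n$, so this case has probability $e^{-\Omega(n^2)}$.
Hence $p(\CP_n)\leq e^{-(\delta-o(1))n^2/L}$.

Finally, by Lemma \ref{lem:BY}, the off-diagonal part of $A-J$ has operator norm at most $3\sqrt n$ with probability $1-o(1)$.
Independently, all diagonal entries of $A$ exceed $3\sqrt n+1$ with probability $e^{-O(n^{3/2})}$.
When both events occur, $A-J$ is positive semidefinite, and so $A\in\DNN_n$.
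\end{proof}

\section{Further Directions and Discussion}\label{sec:future}

\subsection{On the remaining constants}
Theorem \ref{thm:main} is asymptotically exact, but Theorems \ref{thm:max} and \ref{thm:hyperplane} determine only the order of the logarithm of the fraction of doubly nonnegative matrices that are completely positive.

\begin{problem}
Decide whether $\nu(\CP_n)/\nu(\DNN_n)$ and $(\log n/n^2)\log p(\CP_n)$ converge, and find the limits if they do.
\end{problem}

\subsection{On tighter relaxations}
Parrilo's hierarchy \cite{Par} yields a decreasing sequence of semidefinite outer approximations to $\CP_n$, the first of which is $\DNN_n$.
By Proposition \ref{prop:dnn}, this first level overestimates the volume radius in the Frobenius ball by a factor of order $n^{1/4}/\sqrt{\log n}$.

\begin{problem}
Does any fixed level of the hierarchy have a volume radius in the Frobenius ball that tends to zero?
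\end{problem}

\subsection{Other cones}
Lemma \ref{lem:entropy} applies to an arbitrary closed convex cone, so it may be useful for the higher-order analogues of $\CP_n$.

\begin{problem}
For fixed $m\geq3$, find the solid angle of the cone of completely positive tensors, which is generated by the tensors $x^{\otimes m}$ with $x\in\R^n_{\geq0}$.
\end{problem}

\end{document}
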